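# Levine's conditions do not characterize knot modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1977 Levine characterized the Alexander modules of knots $S^n\subset S^{n+2}$, except for the $\mathbb Z$-torsion of the first module. We show that his conditions are not sufficient in the remaining case, for every $n\ge2$ and at every prime. For example, $\mathbb Z[t^{\pm1}]/(2,(t^2+t+1)^3)$ carries a pairing of Farber–Levine type but is not the Alexander module of a 2-knot. The new obstruction restricts the sizes of the Jordan blocks of $t$. Adapting Kulikov's realization of modules by conjugation relations, we show that it is the only obstruction for several classes of modules. It also gives unbounded lower bounds for the genus of knotted surfaces with self-dual modules.

## 1. Introduction

Let $\Lambda=\mathbb Z[t^{\pm1}]$, with involution $\bar t=t^{-1}$. A *knot module* is a finitely generated $\Lambda$-module on which $t-1$ is bijective. Its $\mathbb Z$-torsion submodule $\operatorname{Tors}A$ is finite. For finite $T$, put $T^*=\overline{\operatorname{Hom}(T,\mathbb Q/\mathbb Z)}$.

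An *$n$-knot* is a smooth $n$-sphere in $S^{n+2}$. If $X$ is its exterior and $\tilde X$ is the infinite cyclic cover, its Alexander modules are $A_q=H_q(\tilde X)$ for $1\le q\le n$. Higher homology vanishes. A *2-knot module* is a module isomorphic to $A_1$ of some 2-knot.

### The problem and previous results

Put $T_q=\operatorname{Tors}A_q$ and $F_q=A_q/T_q$. Levine [L1] proved that the following conditions are necessary.

- **(L1)** Each $A_q$ is a knot module.
- **(L2)** $F_{n+1-q}\cong\overline{\operatorname{Ext}^1_\Lambda(F_q,\Lambda)}$. Also $T_n=0$, and $T_{n-q}\cong T_q^*$ for $0<q<n$.
- **(L3)** If $n=2q-1$, then $F_q$ carries a Blanchfield pairing, with a signature condition when $n=3$. If $n=2q$, then $T_q$ carries a nonsingular, $t$-invariant, $(-1)^{q+1}$-symmetric pairing to $\mathbb Q/\mathbb Z$.

The last pairing was found independently by Farber [F]. Levine proved that the conditions are sufficient **when $T_1=0$**, and left the case $T_1\ne0$ open. For $n=2$ the question is:

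> If the $\mathbb Z$-torsion of a knot module carries a nonsingular symmetric $t$-invariant pairing, must the module be a 2-knot module?

Several neighbouring problems have been solved.

- Levine [L2] and Yoshikawa [Yo] studied 2-knots whose commutator subgroup is abelian. Their restrictions depend on this hypothesis on the group.
- Twist spinning [Z] realizes the homology of cyclic branched covers of classical knots, studied for example in [D].
- Kulikov [Ku] and Kawauchi [Ka] showed that every knot module is the Alexander module of a knotted surface of some genus.
- Kawauchi [Ka, Theorems 3.2 and 5.1] found the least genus among ribbon surfaces and gave a lower bound for arbitrary surfaces. That bound is zero for finite self-dual knot modules.

See [C, §3] for a recent survey. To my knowledge, no restriction on the modules of $n$-knots, $n\ge 2$, beyond (L1)–(L3) was known.

### New results

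**Theorem 1.** *For every $n\ge2$ and every prime $p$, there are finite modules $A_1,\dots,A_n$, all killed by $p$, which satisfy (L1)–(L3) and are not the Alexander modules of any $n$-knot. For $n=p=2$ one can take*
$$A_1=\Lambda/(2,(t^2+t+1)^3),\qquad A_2=0.$$

The cause is a new relation between $A_1$ and $A_2$. Let $k$ be an algebraic closure of $\mathbb F_p$. For a knot module $A$, let $\sigma_p(A)$ be the set of eigenvalues of $t$ on the finite-dimensional space $A\otimes k$. Powers of $p$ include $1$.

**Theorem 2.** *Suppose that the module $A_1$ of an $n$-knot, $n\geq 2$, has a direct summand $S=\Lambda/(p,g^r)$. Here $r\ge 1$, and $g\in\mathbb F_p[t]$ is irreducible with a root $\lambda\in k^\times$. Let $w$ be the least power of $p$ with $w\ge r$. Assume*
$$\lambda^j\notin\sigma_p(A_1)\cup\sigma_p(A_2)\quad\text{for }2\le j\le p-1. \tag{1}$$
*This assumption is vacuous for $p=2$. Then:*

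*(a) Either $r=w$, or $A_2/pA_2$ has a direct summand $\Lambda/(p,g^s)$ with $s\ge w-r$.*

*(b) If $n=2$ and $\operatorname{Tors}A_1$ is a direct summand of $A_1$ as a $\Lambda$-module, then $r=w$.*

The next two theorems show that the condition on block sizes is exact for large classes of modules. Let $\Phi_d$ denote the $d$-th cyclotomic polynomial.

**Theorem 3.** *Let $T=\bigoplus_i\Lambda/(2,\Phi_{d_i}^{r_i})$ be a finite sum, with $d_i>1$ odd and $r_i\ge1$. The following are equivalent.*

*(a) Every $r_i$ is a power of $2$.*

*(b) $T$ is a 2-knot module.*

*(c) $T\oplus F$ is a 2-knot module for some $\mathbb Z$-torsion-free knot module $F$.*

*(d) Every knot module with $\mathbb Z$-torsion $T$ is a 2-knot module.*

*Whether or not these hold, $T$ is the $\mathbb Z$-torsion of the module of a fibred 2-knot.*

So the realizability of $A$ is not determined by $\operatorname{Tors}A$, its pairing, and $A/\operatorname{Tors}A$. It also depends on the extension.

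**Theorem 4.** *Let $T\cong T^*$ be a finite knot module with $pT=0$. Assume that $\lambda^j\notin\sigma_p(T)$ whenever $\lambda\in\sigma_p(T)$ and $2\le j\le p-1$. This is again vacuous for $p=2$. The following are equivalent.*

*(a) The size of every Jordan block of $t$ on $T\otimes k$ is a power of $p$.*

*(b) $T$ is the $p$-primary part of a finite 2-knot module.*

*(c) For some $m\ge1$, the direct sum $T^m$ is a 2-knot module.*

*(d) For some $m\ge1$, every knot module with $\mathbb Z$-torsion $T^m$ is a 2-knot module.*

Finally, no bounded number of handles repairs the failure.

**Theorem 5.** *Let $T=\Lambda/(2,\Phi_d^r)$, with $d>1$ odd and $r\geq 1$ not a power of $2$. Let $\gamma_m$ be the least genus of a closed connected oriented surface in $S^4$ with first Alexander module $T^m$. Then $m/2\le\gamma_m\le m$.*

These results settle the sufficiency of Levine's conditions in the negative. They do not characterize all 2-knot modules.

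### Method

The constructions start from Kulikov's idea [Ku, §§1, 3]. Since $t-1$ is invertible, a knot module has a presentation whose relations have the form $e=(1-t)v$ or $0=(1-t)v$. These are the abelianizations of the conjugation relations $y=uxu^{-1}$ and $x=uxu^{-1}$. To impose $t^N=1$, Kulikov makes $x^N$ central.

Geometrically, a relation of the first kind costs no genus, while one of the second kind costs a handle. We use the first kind relative to a given 2-knot. We impose centrality by twist spinning, which also costs no genus.

The obstruction shows that the remaining handles cannot always be avoided. For $p=2$ it comes from the identity $x\smile x=\operatorname{Sq}^1x$. For odd $p$ it comes from Kraines's identity [Kr] between the $p$-fold Massey power and the Bockstein. We prove directly the equivariant version that we need.

## 2. Conventions and quoted facts

We let $t$ act on cochains, $\operatorname{Hom}$ and $\operatorname{Ext}$ by pull-back, and on tensor products diagonally. Unlabelled $\operatorname{Hom}$ and $\operatorname{Ext}$ are over $\mathbb Z$. If $T$ is finite and $pT=0$, then $T^*\cong\overline T$, because a matrix is similar to its transpose.

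For a $k[t]$-module $V$, let $V_\alpha$ be the subspace of elements killed by some power of $t-\alpha$. An equivariant bilinear map sends $V_\alpha\times V'_\beta$ into $V''_{\alpha\beta}$.

Besides (L1)–(L3), we use the following standard facts.

**(F1)** [L1; Ku, §1] Submodules and quotients of knot modules are knot modules. A knot module is killed by some $f\in\Lambda$ with $f(1)=1$. A $\mathbb Z$-torsion-free knot module has a square presentation matrix.

**(F2)** [Ke; L1] If $B=\bar B^{\mathsf T}$ is a matrix over $\Lambda$ with $\det B(1)=\pm1$, then $\operatorname{coker}B$ is the Alexander module of a classical knot. This follows from the realization theorem for Blanchfield pairings.

**(F3)** [Z] For $N\ge1$, the $N$-twist spin of a classical knot is a fibred 2-knot. Its group is obtained by making the $N$-th power of a meridian central. Its module is $A/(t^N-1)A$, where $A$ is the module of the classical knot. Connected sum adds modules and preserves fibredness.

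**(F4)** [Ya; B] Let $x,y$ be positive meridians of an oriented surface link in $S^4$, and let $u$ be any element of its group. One can attach an orientation-compatible tube between the corresponding components so that the effect on the group is to add the relation $y=uxu^{-1}$.

**(F5)** [M] Let $\tilde M$ be a connected infinite cyclic cover of a closed oriented 4-manifold, and suppose $H_*(\tilde M;k)$ is finite-dimensional. Then $H^3(\tilde M;k)\cong k$, and the cup product $H^1\times H^2\to H^3$ is a perfect pairing.

We also use the equivariant universal coefficient sequence
$$0\to\operatorname{Ext}(A_1,k)\to H^2(\tilde X;k)\to\operatorname{Hom}(A_2,k)\to0. \tag{2}$$
There is a natural isomorphism $\operatorname{Ext}(A,k)\cong\operatorname{Hom}(A[p],k)$, where $A[p]$ is the kernel of multiplication by $p$.

By Nakayama's lemma, $\alpha\in\sigma_p(A)$ exactly when the kernel of the map $\Lambda\to k$, $t\mapsto\alpha$, lies in the support of $A$. Hence $\sigma_p(A[p])\subset\sigma_p(A)$. So every eigenvalue of $t$ on $H^1(\tilde X;k)$ or $H^2(\tilde X;k)$ lies in $\sigma_p(A_1)\cup\sigma_p(A_2)$.

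## 3. The obstruction

### Tensor powers of a Jordan block

**Lemma 3.1.** *Let $t$ act on a $k$-vector space $U$ as a single Jordan block of size $r$, with eigenvalue $\lambda\ne0$ and eigenvector $x$. Let $w$ be the least power of $p$ with $w\ge r$. Then*
$$x^{\otimes p}\in(t-\lambda^p)^{w-1}U^{\otimes p}.$$

*Proof.* The case $r=1$ is trivial, so assume $r>1$. Then $q=w/p$ is an integer smaller than $r$. After rescaling $t$, we may take $\lambda=1$, $U=k[z]/(z^r)$, $t=1+z$ and $x=z^{r-1}$. Then
$$U^{\otimes p}=Q:=k[z_1,\dots,z_p]/(z_1^r,\dots,z_p^r),$$
and $t-1$ is multiplication by $y=\prod_i(1+z_i)-1$.

The element $x^{\otimes p}=(z_1\cdots z_p)^{r-1}$ spans the socle of $Q$, so it lies in every nonzero ideal. It therefore suffices to show that $y^{w-1}\ne0$.

The homogeneous part of $y^{w-1}$ of degree $w-1$ is
$$(z_1+\dots+z_p)^{w-1}=(z_1^q+\dots+z_p^q)^{p-1}(z_1+\dots+z_p)^{q-1}.$$
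In it, the monomial $z_1^q\cdots z_{p-1}^qz_p^{q-1}$ has coefficient $(p-1)!\ne0$. This monomial is nonzero in $Q$, because $q<r$. ∎

### The Bockstein class

The polynomial
$$P(y,z)=\frac{(y+z)^p-y^p-z^p}{p!}=\sum_{i=1}^{p-1}\frac{y^iz^{p-i}}{i!\,(p-i)!}$$
has $p$-integral coefficients. For a homomorphism $x$ from a group $G$ to $(k,+)$, the function $(a,b)\mapsto P(x(a),x(b))$ is a 2-cocycle. Write $\beta(x)\in H^2(G;k)$ for its class. It is natural in $G$. For $p=2$ it equals $x\smile x$.

**Lemma 3.2.** *Let $A$ be an abelian group and $x\in\operatorname{Hom}(A,k)$. Then $\beta(x)$ lies in $\operatorname{Ext}(A,k)\subset H^2(A;k)$. If $pA=0$ and $x\ne0$, then $\beta(x)\ne0$.*

*Proof.* The cocycle is symmetric, so it defines an abelian extension of $A$ by $k$. This proves the first claim.

Suppose $pA=0$, and choose $a$ with $x(a)\ne0$. In the extension, $p$ times the standard lift of $a$ equals
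$$\sum_{j=1}^{p-1}P(jx(a),x(a))=\frac{p^{p-1}-1}{(p-1)!}\,x(a)^p\ne0.$$
The equality holds because the sum telescopes over $\mathbb Q$. A split extension would be killed by $p$, so this extension is not split. ∎

### An equivariant Massey product

**Lemma 3.3.** *Let $t$ be an automorphism of a group $G$ with $H^1(G;k)$ finite-dimensional, and let $\lambda\in k^\times$. Suppose that, for $2\le j\le p-1$, the element $\lambda^j$ is not an eigenvalue of $t$ on $H^1(G;k)$ or on $H^2(G;k)$. Put $W=H^1(G;k)_\lambda$. Then there is a $t$-equivariant linear map*
$$\Theta:W^{\otimes p}\to H^2(G;k)$$
*with $\Theta(x^{\otimes p})=\beta(x)$ for all $x\in W$.*

*Proof.* We use inhomogeneous cochains $C^*=C^*(G;k)$, with cocycles $Z^*$. For 1-cochains,
$$\delta f(a,b)=f(a)+f(b)-f(ab),\qquad (f\smile f')(a,b)=f(a)f'(b).$$
Note that $Z^1=H^1(G;k)$.

*Step 1. For $\alpha=\lambda^j$ with $2\le j\le p-1$, the map $\delta:C^1_\alpha\to Z^2_\alpha$ is bijective.*

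Its kernel is $H^1(G;k)_\alpha=0$. Let $c\in Z^2_\alpha$, say $(t-\alpha)^Nc=0$. Since $H^2(G;k)_\alpha=0$, we have $c=\delta f$ for some $f$. Then $(t-\alpha)^Nf\in Z^1$. The map $t-\alpha$ is bijective on the finite-dimensional space $Z^1$, so $(t-\alpha)^Nf=(t-\alpha)^Nz$ for some $z\in Z^1$. Now $f-z\in C^1_\alpha$ and $\delta(f-z)=c$.

*Step 2. Construction of $\Theta$.*

We define equivariant linear maps $f_j:W^{\otimes j}\to C^1_{\lambda^j}$ for $1\le j\le p-1$. Let $f_1$ be the inclusion, and put $c_1=0$. Given $f_1,\dots,f_{j-1}$, with $2\le j\le p$, put
$$c_j(x_1\otimes\dots\otimes x_j)=\sum_{i=1}^{j-1}f_i(x_1\otimes\dots\otimes x_i)\smile f_{j-i}(x_{i+1}\otimes\dots\otimes x_j).$$
Assume inductively that $\delta f_i=-c_i$ for $i<j$. Then
$$\delta c_j=-\sum_i c_i\smile f_{j-i}+\sum_i f_i\smile c_{j-i}=0,$$
because each of the two sums equals the sum of $f_a\smile f_b\smile f_c$ over positive $a,b,c$ with $a+b+c=j$. Thus $c_j$ is an equivariant map into $Z^2_{\lambda^j}$.

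If $j<p$, Step 1 lets us define $f_j=-\delta^{-1}c_j$, which is again linear and equivariant. Finally, let $\Theta$ be the cohomology class of $c_p$.

*Step 3. The value on $x^{\otimes p}$.*

We claim that $f_j(x^{\otimes j})=x^j/j!$ for $j<p$, where $x^j$ is the pointwise power. Pointwise multiplication is equivariant, so $x^j/j!\in C^1_{\lambda^j}$. By induction and the binomial theorem, $\delta(x^j/j!)=-c_j(x^{\otimes j})$. The injectivity in Step 1 gives the claim. Hence $c_p(x^{\otimes p})(a,b)=P(x(a),x(b))$. ∎

### Proof of Theorem 2(a)

Let $G=\pi_1\tilde X$, with $t$ acting by conjugation by a meridian. By Hopf's theorem, $H^2(G;k)$ embeds equivariantly in $H^2(\tilde X;k)$. By (1) and the last paragraph of §2, Lemma 3.3 applies.

The projection $A_1\to S$ embeds $U=\operatorname{Hom}(S,k)_\lambda$ in $W$. Since $g$ is separable, $U$ is a single Jordan block of size $r$. Let $x\in U$ be an eigenvector. Lemmas 3.1 and 3.3 give a class $v\in H^2(\tilde X;k)_{\lambda^p}$ with
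$$(t-\lambda^p)^{w-1}v=\beta(x). \tag{3}$$

By Lemma 3.2 and naturality, $\beta(x)$ lies in $\operatorname{Ext}(A_1,k)$, and its restriction to $\operatorname{Ext}(S,k)$ is nonzero. But $(t-\lambda^p)^r$ kills $\operatorname{Ext}(S,k)_{\lambda^p}$, since $g^r$ kills $S$. Therefore
$$\beta(x)\notin(t-\lambda^p)^r\operatorname{Ext}(A_1,k)_{\lambda^p}. \tag{4}$$

Suppose $r<w$. By (3) and (4), the class $(t-\lambda^p)^{w-r-1}v$ does not lie in $\operatorname{Ext}(A_1,k)$. By (2), its image in $\operatorname{Hom}(A_2,k)$ is nonzero. So $\operatorname{Hom}(A_2,k)$ has a Jordan block of size at least $w-r$ with eigenvalue $\lambda^p$. Since $\lambda^p$ is also a root of $g$, this proves (a). ∎

### Proof of Theorem 2(b)

We show that (2) splits equivariantly.

Let $M=X\cup(S^1\times D^3)$ be the result of surgery on the 2-knot. Up to homotopy, $\tilde M$ is $\tilde X$ with one 3-cell attached. The class of the attaching sphere in $A_2$ is $t$-invariant, and hence zero. So $H_q(\tilde M)=A_q$ for $q=1,2$, and $H_3(\tilde M)\cong\mathbb Z$ has a $t$-invariant generator $\eta$. We identify $H^2(\tilde M;-)$ with $H^2(\tilde X;-)$.

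The image of $\eta$ in $H_3(\tilde M;k)$ is nonzero. So by (F5), cap product with $\eta$ is an isomorphism
$$D:H^2(\tilde M;k)\to A_1\otimes k,\qquad Dt=t^{-1}D.$$

Write $A_1=T\oplus F$ with $T=\operatorname{Tors}A_1$. Then $\operatorname{Ext}(A_1,k)=\operatorname{Ext}(T,k)$. This space is spanned by the reductions of the elements of the finite group $\operatorname{Ext}(T,\mathbb Z)\subset H^2(\tilde M;\mathbb Z)$. Integral cap product with $\eta$ sends that finite group into $T$. Thus
$$D(\operatorname{Ext}(A_1,k))\subset T\otimes k.$$
The two sides have dimensions $\dim_{\mathbb F_p} T[p]$ and $\dim_{\mathbb F_p} T/pT$, so they are equal. Hence $D^{-1}(F\otimes k)$ is a $t$-invariant complement to $\operatorname{Ext}(A_1,k)$.

Projecting along this complement, we may take $v\in\operatorname{Ext}(A_1,k)_{\lambda^p}$ in (3). Then (4) gives $w-1<r$, so $r=w$. ∎

## 4. Proof of Theorem 1

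Let $\lambda$ generate $\mathbb F_{p^3}^\times$, let $g$ be its minimal polynomial, and put $S=\Lambda/(p,g^{p+1})$. This is a finite knot module, and $p+1$ is not a power of $p$. We have
$$\sigma_p(S)=\{\lambda,\lambda^p,\lambda^{p^2}\},\qquad \sigma_p(S^*)=\{\lambda^{-1},\lambda^{-p},\lambda^{-p^2}\}.$$
Clearly $\lambda^j\notin\sigma_p(S)$ for $2\le j\le p-1$. Since $p+p^2<p^3-1$, we also have $\lambda^j\notin\sigma_p(S^*)$ for $1\le j\le p$.

For $n\ge3$, take $A_1=S$ and $A_{n-1}=S^*$, with all other modules zero. Conditions (L1) and (L2) hold. Condition (L3) holds because the relevant middle module is zero.

For $n=2$, take $A_1=S\oplus S^*$ and $A_2=0$. The pairing
$$\big((a,\varphi),(a',\varphi')\big)\mapsto\varphi(a')+\varphi'(a)$$
is nonsingular, symmetric and $t$-invariant, so (L1)–(L3) hold.

In both cases (1) holds and $\lambda\notin\sigma_p(A_2)$. By Theorem 2(a), no $n$-knot has these modules.

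It remains to treat $R=\Lambda/(2,\Phi_3^3)$. A 2-knot with $A_1=R$ would have $A_2=0$ by (L2), contradicting Theorem 2(a). To see that (L3) holds, put $s=t+t^{-1}$, so that $\Phi_3=t(s+1)$. The ring $R$ is free with basis $1,t$ over $R_0=\mathbb F_2[s]/((s+1)^3)$. Let $\varepsilon:R_0\to\mathbb F_2$ be the coefficient of $(s+1)^2$ in the basis $1,\ s+1,\ (s+1)^2$. Define
$$\ell(a,b)=\tfrac12\,\varepsilon(a\bar b+\bar ab)\in\mathbb Q/\mathbb Z.$$
This form is symmetric and $t$-invariant, and its radical is an ideal. Every nonzero ideal of $R$ contains $t(s+1)^2$, and
$$\ell(t(s+1)^2,1)=\tfrac12\,\varepsilon(s(s+1)^2)=\tfrac12.$$
So $\ell$ is nonsingular. ∎

## 5. Constructions

### Conjugation relations

The next proposition is a relative form of Kulikov's construction. The case $A=0$ is known [L1; Ka].

**Proposition 5.1.** *Let $0\to A\to B\to F\to0$ be exact, where $A$ is a 2-knot module and $F$ is a $\mathbb Z$-torsion-free knot module. Then $B$ is a 2-knot module.*

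*Proof.* By (F1), $F$ is the quotient of $\Lambda^m$ by the rows of a square matrix $C=(c_{ij})$. Since $F=(t-1)F$, the matrix $C(1)$ is invertible over $\mathbb Z$. After row operations we may assume $C(1)=I$, so that $c_{ij}=\delta_{ij}-(1-t)d_{ij}$ with $d_{ij}\in\Lambda$.

Lift the generators of $F$ to $b_1,\dots,b_m\in B$. Each $\sum_jc_{ij}b_j$ lies in $A$, so it equals $(1-t)a_i$ for some $a_i\in A$. Let $e_1,\dots,e_m$ be the basis of $\Lambda^m$. Then $B$ is the quotient of $A\oplus\Lambda^m$ by the relations
$$e_i=(1-t)v_i,\qquad\text{where } v_i=a_i+\sum_jd_{ij}e_j. \tag{5}$$

Take a 2-knot with module $A$, group $\pi$ and meridian $x$. Add a split trivial link of $m$ spheres, with meridians $y_1,\dots,y_m$. The link group is
$$\pi*\langle y_1,\dots,y_m\rangle=\pi*\langle y_1x^{-1},\dots,y_mx^{-1}\rangle.$$
Let $H$ be the kernel of the map to $\mathbb Z$ sending all meridians to $1$. Then $H^{\rm ab}=A\oplus\Lambda^m$, where $e_i$ is the class of $y_ix^{-1}$ and $t$ acts by $u\mapsto xux^{-1}$.

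Choose $u_i\in H$ representing $v_i$. By (F4), attach $m$ tubes imposing the relations $y_i=u_ixu_i^{-1}$. Each new sphere is joined once to the original one, so the result is a 2-knot. The $i$-th relator is
$$y_iu_ix^{-1}u_i^{-1}=(y_ix^{-1})(xu_ix^{-1})u_i^{-1},$$
whose class in $H^{\rm ab}$ is $e_i-(1-t)v_i$. By (5), the new 2-knot has module $B$. ∎

### Central relations

Call a module a *twist module* if it has the form
$$(\operatorname{coker}B)\otimes_\Lambda\Lambda/(t^N-1),\qquad B=\bar B^{\mathsf T},\quad\det B(1)=\pm1,\quad N\ge1.$$
By (F2) and (F3), every finite direct sum of twist modules is the module of a fibred 2-knot.

Let $A^{(w)}$ be the module obtained by replacing $t$ by $t^w$ in a presentation of $A$. If $A$ is a twist module, so is $A^{(w)}$. As an abelian group, $A^{(w)}$ is a sum of $w$ copies of $A$. The operation commutes with direct sums and with taking $p$-primary parts. If $w$ is a power of $p$, then
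$$(\Lambda/(p,h))^{(w)}=\Lambda/(p,h(t^w))=\Lambda/(p,h^w). \tag{6}$$

**Proposition 5.2.** *Let $d>1$ be odd and $r\ge1$. There is a twist module $A$ with $\operatorname{Tors}A\cong\Lambda/(2,\Phi_d^r)$. If $r$ is a power of $2$, then $A$ can be taken finite.*

*Proof.* The polynomial $\Phi_{2d}(t)=\Phi_d(-t)$ is palindromic of even degree and has value $1$ at $t=1$. It divides $t^d+1$ and is congruent to $\Phi_d$ modulo $2$.

Let $w=2^a$ be the least power of $2$ with $w\ge r$. Write $w-r=\sum_{j\in J}2^j$ with $J\subset\{0,\dots,a-1\}$, and put
$$E=\prod_{j\in J}\Phi_{2d}(t^{2^j}).$$
Then $E\equiv\Phi_d^{w-r}\pmod 2$. Also $E$ divides
$$t^{dw}-1=(t^d-1)\prod_{j=0}^{a-1}(t^{d2^j}+1).$$
The polynomial $E\,\Phi_{2d}(t^w)$ has value $1$ at $t=1$ and becomes symmetric after multiplication by a power of $t$. So
$$A=\Lambda/(E\,\Phi_{2d}(t^w),\ t^{dw}-1)$$
is a twist module. It fits in an exact sequence
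$$0\to\Lambda/I\xrightarrow{\ \cdot E\ }A\to\Lambda/(E)\to0,\qquad I=\big(\Phi_{2d}(t^w),\ (t^{dw}-1)/E\big).$$

The ideal $I$ contains $t^{dw}+1$ and $t^{dw}-1$, and hence contains $2$. Modulo $2$ its generators are $\Phi_d^w$ and $(t^d-1)^w/\Phi_d^{w-r}$. Their greatest common divisor is $\Phi_d^r$, because $t^d-1$ is squarefree modulo $2$. Thus $I=(2,\Phi_d^r)$.

Finally, $\Lambda/(E)$ is $\mathbb Z$-torsion-free, and it is zero when $r=w$. ∎

**Proposition 5.3.** *Let $h\in\mathbb F_p[t]$ be squarefree, with $h(0)h(1)\ne0$ and with its set of roots closed under inversion. Then $\Lambda/(p,h)$ is the $p$-primary part of a finite twist module.*

*Proof.* Scale $h$ so that $h(1)=1$, and lift it to $f\in\Lambda$ with $f(1)=1$. Choose $d$ prime to $p$ with $h\mid t^d-1$. Put
$$\Delta=f\bar f+p(t-2+t^{-1}),\qquad A=\Lambda/(\Delta,t^d-1).$$
Then $A$ is a twist module.

Let $\mathbb Z_p$ denote the $p$-adic integers. The ring $\mathbb Z_p[t]/(t^d-1)$ is a product of discrete valuation rings with uniformizer $p$. Let $\zeta$ be the image of $t$ in one factor.

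If $\zeta$ does not reduce to a root of $h$, then $\Delta(\zeta)$ is a unit. If it does, then $p^2$ divides $f(\zeta)f(\zeta^{-1})$, while $\zeta-2+\zeta^{-1}=(\zeta-1)^2/\zeta$ is a unit. In that case $\Delta(\zeta)$ has valuation exactly one.

Hence $A\otimes\mathbb Z_p\cong\Lambda/(p,h)$. Since $A$ is a finitely generated abelian group, it is finite and has the required $p$-primary part. ∎

**Proposition 5.4.** *Let $g\in\mathbb F_p[t]$ be irreducible with $g(0)g(1)\ne0$, and let $S=\Lambda/(p,g)$. Then $(S\oplus\overline S)^m$ is a twist module for some $m\ge1$.*

*Proof.* Choose $d$ prime to $p$ with $g\mid t^d-1$. Put $R=\Lambda/(t^d-1)$ and $I=(p,g)R$. The localization of $R$ at the maximal ideal $I$ is a discrete valuation ring, so $I$ is invertible.

The ring $R$ is an order in a product of number fields, so its Picard group is finite. Choose $m$ such that the $m$-th power of the ideal $I$ is principal. By Serre's splitting theorem, a finitely generated projective module of constant rank over a one-dimensional Noetherian ring is free if its determinant is trivial. So $I^{\oplus m}$ is free, and there is an exact sequence
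$$0\to R^m\xrightarrow{\ C\ }R^m\to S^m\to0.$$
Dualizing, we find that over $R$
$$\operatorname{coker}C^{\mathsf T}\cong\operatorname{Ext}^1_R(S,R)^m\cong(I^{-1}/R)^m\cong S^m.$$
Hence $\operatorname{coker}\bar C^{\mathsf T}\cong\overline S^{\,m}$.

Lift $C$ to a matrix over $\Lambda$. Since $S=(t-1)S$, we have $\det C(1)=\pm1$. Now take $N=d$ and
$$B=\begin{pmatrix}0&C\\ \bar C^{\mathsf T}&0\end{pmatrix}.\qquad∎$$

## 6. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Proposition 5.2 and connected sum give the final assertion, and also (a)⇒(b). Proposition 5.1 gives (b)⇒(d). The implication (d)⇒(c) is trivial.

Assume (c). Since $\Phi_{d_i}$ is squarefree modulo $2$, any irreducible factor $g$ of it gives a direct summand $\Lambda/(2,g^{r_i})$ of $T\oplus F$. By Theorem 2(b), $r_i$ is a power of $2$. This proves (a). ∎

*Proof of Theorem 4.* Write $T$ as a direct sum of modules $\Lambda/(p,g^r)$ with $g$ irreducible. The exponents $r$ are the sizes of the Jordan blocks.

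Assume (b) or (c). The 2-knot in question has finite $A_1$, so $A_2=0$ by (L2). Moreover $\sigma_p(A_1)=\sigma_p(T)$, and each summand of $T$ is a summand of $A_1$. Theorem 2(a) gives (a).

Assume (a). Since $T\cong\overline T$, each summand that is not self-conjugate can be paired with its conjugate. So $T$ is a direct sum of modules $\Lambda/(p,h^w)$, with $h$ as in Proposition 5.3 and $w$ a power of $p$. That proposition and (6) give (b).

Still assuming (a), Proposition 5.4 and (6) show that, for each indecomposable summand $V$ of $T$, some direct power of $V\oplus\overline V$ is a twist module. Taking a common multiple of the exponents, we see that some direct power of $T\oplus\overline T\cong T^2$ is a 2-knot module. This gives (c).

Finally, (c) and (d) are equivalent by Proposition 5.1. ∎

## 7. Proof of Theorem 5

*Upper bound.* We use Kulikov's presentation. Put $f=\Phi_{2d}^r$ and write $f=1-(1-t)c$ with $c\in\Lambda$. Since $1-t$ is invertible modulo $f$, we have $T=\Lambda/(f,2(1-t))$.

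Start with a trivial link of two spheres, with meridians $x$ and $y$. In the notation of Proposition 5.1, $H^{\rm ab}=\Lambda e$. Choose $u_1,u_2\in H$ representing $ce$ and $2e$. Attach two tubes, imposing
$$y=u_1xu_1^{-1},\qquad x=u_2xu_2^{-1}.$$
These give the module relations $fe=0$ and $2(1-t)e=0$. The result is a torus with module $T$. Connected sums give $\gamma_m\le m$.

*Lower bound.* Let $p=2$. Let $\Sigma\subset S^4$ have genus $\gamma$, exterior $X$ and module $A=T^m$. Put $R=k[t^{\pm1}]$. All Jordan blocks of $t$ on $A\otimes k$ have size $r$.

We first compute $H_2(\tilde X;k)$. The boundary $\partial\tilde X\cong\Sigma\times\mathbb R$ is connected, and $t$ acts trivially on its homology. Since $t-1$ is invertible on $A$, it follows that
$$H_0(\tilde X,\partial\tilde X;k)=0,\qquad H_1(\tilde X,\partial\tilde X;k)=A\otimes k.$$
Apply Poincaré–Lefschetz duality and universal coefficients over the principal ideal domain $R$. They show that $H_q(\tilde X;k)=0$ for $q\ge3$, and that the $R$-torsion submodule of $H_2(\tilde X;k)$ is
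$$N\cong\overline{\operatorname{Ext}^1_R(A\otimes k,R)}\cong\overline{A\otimes k}.$$
Since $\chi(X)=2\gamma$, we get $H_2(\tilde X;k)\cong R^{2\gamma}\oplus N$. Therefore
$$H^2(\tilde X;k)\cong\operatorname{Hom}_k(R,k)^{2\gamma}\oplus\operatorname{Hom}_k(N,k). \tag{7}$$

Let $\lambda\in k$ be a root of $\Phi_d$, and let $V$ be the kernel of $t-\lambda$ on $H^1(\tilde X;k)$. Then $\dim V=m$. Each nonzero $x\in V$ has the form $(t-\lambda)^{r-1}y$, so it is the eigenvector of a Jordan block of size $r$.

Let $w$ be the least power of $2$ with $w\ge r$. By hypothesis $w-1\ge r$. Lemma 3.1 and the equivariance of the cup product give
$$x\smile x\in(t-\lambda^2)^r\,H^2(\tilde X;k)_{\lambda^2}.$$
All Jordan blocks of $\operatorname{Hom}_k(N,k)$ have size $r$. So the component of $x\smile x$ in the second summand of (7) vanishes. Thus $x\smile x$ lies in the kernel of $t-\lambda^2$ on $\operatorname{Hom}_k(R,k)^{2\gamma}$, which has dimension $2\gamma$.

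The map $x\mapsto x\smile x$ is additive and Frobenius-semilinear. It is injective by Lemma 3.2 and (2), since $2A=0$. As $k$ is perfect, it follows that $m\le2\gamma$. ∎
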